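# Recovery at the Rate of Innovation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**—Michaeli and Eldar showed that if $K$ possibly nonlinear samples stably determine the $K$ parameters of a signal, then the least-squares (LS) objective is stationary only at the true parameters. We prove this theorem in a few lines, from a subset of its hypotheses: the partial derivatives of the samples form a basis, and at a stationary point the residual is orthogonal to that basis. We then prove convergence of the associated steepest-descent and quasi-Newton iterations by following a single trial step size. No Lipschitz estimate, angle condition or external convergence theorem is needed. The convergence proof assumes a continuous Jacobian, a condition that the original argument relies on but the original statement omits. We show that the statement is false without it.

## I. Introduction

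A sampling theorem is useful when it comes with a procedure for recovering the signal. For signals with a finite rate of innovation (FRI), the first such procedures were algebraic and were tied to particular pulses and sampling kernels [1]. A more flexible approach is to adjust the signal parameters until the predicted samples match the measured ones. The resulting LS objective is typically non-convex, so one must explain why a descent method does not stop at a wrong answer.

One line of work derives the explanation from stability of the sampling system. Subspace signals with memoryless nonlinear distortion were treated in [2]. Michaeli and Eldar [3] extended the analysis to general FRI models and samplers. Their main result, Theorem 1 of [3], is that the LS objective has a single stationary point. Its proof draws on two preliminary propositions and on the duality between ranges and null spaces. Their Theorem 2 asserts convergence of two iterative methods. It rests on the convergence theory for Wolfe line searches [4], whose angle and Lipschitz conditions are addressed in two appendices.

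Related results exist in the optimization literature. A lower bound on the singular values of the Jacobian gives the LS objective the Polyak–Łojasiewicz property [5], [6, Sec. 1.1], which excludes spurious stationary points. The closest statement to ours is [7, Prop. 5.1], which obtains this property for inverse-Lipschitz maps. Armijo's backtracking rule [8] is also known to work for continuously differentiable objectives [9, Prop. 1.2.1], [10]. The textbook argument examines the last rejected step, normalizes the search directions, extracts a further subsequence and applies the mean value theorem.

In this paper we prove both recovery theorems directly. For the first, we use only the fact that $K$ independent vectors span $\mathbb R^K$. No adjoints, singular values or preliminary propositions appear. For the second, we observe that a step size which passes the line-search test strictly at one point also passes it at all nearby points. This replaces the Wolfe theory and both appendices of [3], and it avoids the four steps of the textbook argument.

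Two qualifications are needed. First, the underlying ideas have precedents. Nonsingularity of the Jacobian is also what drives [2], [3], so for the first theorem we offer a shorter argument with fewer hypotheses rather than a new mechanism. Excluding a cluster point by a locally uniform decrease is the principle behind Polak's algorithm models [11]. Second, Theorem 2 of [3] cannot be proved exactly as stated, because it is false for some samplers that are differentiable but not continuously differentiable. We prove it under a continuity hypothesis weaker than the Lipschitz property used in its original proof.

Section II fixes the setting. Section III proves uniqueness of the stationary point, and Section IV proves convergence of the iterations. Section V examines the assumptions, with the construction of the counterexample deferred to the Appendix.

## II. Problem Setting

Vectors in $\mathbb R^K$ and matrices are written in bold, and $\mathbb R^K$ carries the Euclidean inner product. Differentiability is meant in the Fréchet sense and does not include continuity of the derivative.

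### A. Signal Model

The unknown signal is $x=h(\boldsymbol\theta_0)$. Here $h$ is a differentiable map from an open set $\mathcal A\subseteq\mathbb R^K$ into a Hilbert space $\mathcal H$, and $\mathcal X=h(\mathcal A)$ is the set of feasible signals. The parametrization is stable: for some $\alpha_h>0$,

$$\|h(\boldsymbol\theta_1)-h(\boldsymbol\theta_2)\|\ge\alpha_h\|\boldsymbol\theta_1-\boldsymbol\theta_2\|,\qquad \boldsymbol\theta_1,\boldsymbol\theta_2\in\mathcal A. \tag{1}$$

### B. Sampling Method

We observe $\boldsymbol c=S(x)$, where $S:\mathcal H\to\mathbb R^K$ is differentiable. Thus there is one sample per parameter. The sampler is stable as well: for some $\alpha_s>0$,

$$\|S(x_1)-S(x_2)\|\ge\alpha_s\|x_1-x_2\|,\qquad x_1,x_2\in\mathcal X. \tag{2}$$

The map $\hat{\boldsymbol c}(\boldsymbol\theta)=S(h(\boldsymbol\theta))$ is then differentiable. With $\alpha=\alpha_s\alpha_h$, it satisfies

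$$\|\hat{\boldsymbol c}(\boldsymbol\theta_1)-\hat{\boldsymbol c}(\boldsymbol\theta_2)\|\ge\alpha\|\boldsymbol\theta_1-\boldsymbol\theta_2\|. \tag{3}$$

In [3] it is further assumed that $S$ is Lipschitz on $\mathcal X$ and that $(\partial S/\partial x)^*$ has a trivial null space there. We use neither assumption.

## III. Least Squares Recovery

Consider the objective

$$\varepsilon(\boldsymbol\theta)=\tfrac12\|\hat{\boldsymbol c}(\boldsymbol\theta)-\boldsymbol c\|^2,\qquad \boldsymbol c=\hat{\boldsymbol c}(\boldsymbol\theta_0).$$

Its gradient vanishes at $\boldsymbol\theta_0$. The main theorem of [3] says that it vanishes nowhere else.

**Theorem 1.** *Let (1) and (2) hold. If $\boldsymbol\theta_1\in\mathcal A$ and $\nabla\varepsilon(\boldsymbol\theta_1)=\boldsymbol 0$, then $\boldsymbol\theta_1=\boldsymbol\theta_0$.*

*Proof:* Let $\boldsymbol v_1,\dots,\boldsymbol v_K$ be the partial derivatives of $\hat{\boldsymbol c}$ at $\boldsymbol\theta_1$. By (3), every $\boldsymbol a\in\mathbb R^K$ satisfies

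$$\Big\|\sum_{k=1}^K a_k\boldsymbol v_k\Big\|=\lim_{t\to0}\frac{\|\hat{\boldsymbol c}(\boldsymbol\theta_1+t\boldsymbol a)-\hat{\boldsymbol c}(\boldsymbol\theta_1)\|}{|t|}\ge\alpha\|\boldsymbol a\|, \tag{4}$$

so these $K$ vectors are independent and form a basis of $\mathbb R^K$. The residual $\boldsymbol r=\hat{\boldsymbol c}(\boldsymbol\theta_1)-\hat{\boldsymbol c}(\boldsymbol\theta_0)$ is orthogonal to each of them, because $\langle\boldsymbol v_k,\boldsymbol r\rangle=\partial\varepsilon/\partial\theta_k=0$. Hence $\boldsymbol r=\boldsymbol 0$, and (3) gives $\boldsymbol\theta_1=\boldsymbol\theta_0$. ∎

Stationarity played no part in (4). The Jacobian $\boldsymbol J=\partial\hat{\boldsymbol c}/\partial\boldsymbol\theta$ is therefore invertible throughout $\mathcal A$.

## IV. Iterative Recovery

As in [3], we now take $\mathcal A=\mathbb R^K$. Starting from any $\boldsymbol\theta^0$, the iterations are

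$$\boldsymbol\theta^{\ell+1}=\boldsymbol\theta^\ell+\gamma^\ell\boldsymbol d(\boldsymbol\theta^\ell),\qquad \boldsymbol d=-\boldsymbol B\nabla\varepsilon, \tag{5}$$

where the positive definite matrix $\boldsymbol B(\boldsymbol\theta)$ is one of the following:

1. $\boldsymbol B=\boldsymbol I$, which gives steepest descent.
2. $\boldsymbol B=(\boldsymbol J^T\boldsymbol J)^{-1}$, which gives the quasi-Newton (Gauss–Newton) method.

The step size is found by backtracking with fixed $\rho,\eta\in(0,1)$. Put $q=\langle\nabla\varepsilon,\boldsymbol B\nabla\varepsilon\rangle$, and define the *margin* of a trial step size $\delta$ by

$$m_\delta(\boldsymbol\theta)=\varepsilon(\boldsymbol\theta)-\varepsilon\big(\boldsymbol\theta+\delta\boldsymbol d(\boldsymbol\theta)\big)-\eta\delta q(\boldsymbol\theta). \tag{6}$$

Then $\gamma^\ell$ is the first $\delta$ in the list $1,\rho,\rho^2,\dots$ for which $m_\delta(\boldsymbol\theta^\ell)\ge0$. This is Algorithm 1 of [3].

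The search always terminates. At $\boldsymbol\theta_0$ every margin is zero. At any other point $q(\boldsymbol\theta)>0$ by Theorem 1, and the definition of the gradient gives

$$\lim_{\delta\downarrow0}\frac{m_\delta(\boldsymbol\theta)}{\delta}=(1-\eta)\,q(\boldsymbol\theta)>0. \tag{7}$$

Since accepted steps do not increase $\varepsilon$, the iterates stay in the level set $\mathcal N=\{\boldsymbol\theta:\varepsilon(\boldsymbol\theta)\le\varepsilon(\boldsymbol\theta^0)\}$. This set is compact, because $\varepsilon$ is continuous and $\varepsilon(\boldsymbol\theta)\ge\frac12\alpha^2\|\boldsymbol\theta-\boldsymbol\theta_0\|^2$ by (3).

**Theorem 2.** *Let (1) and (2) hold with $\mathcal A=\mathbb R^K$, and let $\boldsymbol J$ be continuous on $\mathcal N$. Then, for either choice of $\boldsymbol B$, the iterates (5) converge to $\boldsymbol\theta_0$.*

*Proof:* Summing the inequalities $m_{\gamma^\ell}(\boldsymbol\theta^\ell)\ge0$ gives $\eta\sum_\ell\gamma^\ell q(\boldsymbol\theta^\ell)\le\varepsilon(\boldsymbol\theta^0)$. Hence

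$$\gamma^\ell q(\boldsymbol\theta^\ell)\to0. \tag{8}$$

Suppose that a subsequence of the iterates tends to some $\bar{\boldsymbol\theta}\ne\boldsymbol\theta_0$. By (7), we can fix $\delta=\rho^j$ with $m_\delta(\bar{\boldsymbol\theta})>0$. The functions $\nabla\varepsilon=\boldsymbol J^T(\hat{\boldsymbol c}-\boldsymbol c)$ and $\boldsymbol B$ are continuous on $\mathcal N$, and therefore so are $q$ and $m_\delta$. Along the subsequence we thus eventually have $m_\delta(\boldsymbol\theta^\ell)>0$, which forces $\gamma^\ell\ge\delta$. But then

$$\gamma^\ell q(\boldsymbol\theta^\ell)\ge\delta q(\boldsymbol\theta^\ell)\to\delta q(\bar{\boldsymbol\theta})>0,$$

contradicting (8). The iterates lie in a compact set and have no cluster point other than $\boldsymbol\theta_0$, so they converge to it. ∎

The same proof applies to any positive definite $\boldsymbol B(\boldsymbol\theta)$ that is continuous on $\mathcal N$.

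## V. Role of the Assumptions

### A. Stability and the Number of Samples

The proof of Theorem 1 uses three facts: the partial derivatives are independent, there are as many of them as there are samples, and $\hat{\boldsymbol c}$ is one-to-one. No two of these facts suffice.

- *Independence.* For $\hat c(\theta)=\theta^3$ and $\theta_0=1$, the point $\theta=0$ is stationary.
- *Number of samples.* The map $\hat{\boldsymbol c}(\theta)=(\theta,\theta^2)$ satisfies (3), but takes two samples of one parameter. For $\theta_0=3/2$ we get $\varepsilon'(\theta)=(\theta-\frac32)(\theta+1)(2\theta+1)$, so $\theta=-1$ is a spurious local minimum.
- *Injectivity.* The map $\hat{\boldsymbol c}(a,b)=(e^a\cos b,\,e^a\sin b)$ has an invertible Jacobian everywhere, yet $\varepsilon$ has infinitely many zeros.

### B. Continuity of the Jacobian

Theorem 2 of [3] assumes that $\partial h/\partial\boldsymbol\theta$ is Lipschitz on $\mathcal N$ and, for the quasi-Newton method, that $h$ is Lipschitz there too. From the first assumption, Appendix B of [3] infers

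$$\|\boldsymbol J(\boldsymbol\theta_1)-\boldsymbol J(\boldsymbol\theta_2)\|\le C\|\boldsymbol\theta_1-\boldsymbol\theta_2\|,\qquad\boldsymbol\theta_1,\boldsymbol\theta_2\in\mathcal N. \tag{9}$$

Our Theorem 2 covers every case in which (9) is true. It also covers every continuously differentiable sampler, linear or not, that satisfies the hypotheses of [3].

The derivation of (9), however, overlooks the variation of $\partial S/\partial x$. The next result shows that no other argument can close this gap.

**Proposition 1.** *Fix $\rho,\eta\in(0,1)$ and either choice of $\boldsymbol B$. Let $K=1$, $\mathcal H=\mathbb R$, $h(\theta)=\theta$ and $\theta_0=0$. There is a differentiable $S:\mathbb R\to\mathbb R$ with $1/2\le S'\le2/\eta$ for which the iterates started at $\theta^0=1$ never fall below $1/2$.*

This example meets all the hypotheses of [3, Theorem 2]. The identity map $h$ satisfies every condition placed on the signal model. The bounds on $S'$ give both stability inequalities for $S$, by the mean value theorem, as well as the null space condition. Theorem 1 remains valid in the example: the iterates stall at a point that is not stationary.

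## VI. Conclusion

We reduced LS recovery at the rate of innovation to two elementary observations. A residual orthogonal to a basis is zero, so the true parameters are the only stationary point. A strict inequality between continuous functions persists in a neighborhood, so backtracking cannot stall anywhere else. The first observation proves the main theorem of [3] under fewer hypotheses. The second proves its convergence theorem under a continuity assumption that cannot be omitted.

## Appendix: Proof of Proposition 1

We prescribe the iterates first and then fit a function to them, a common way of building such examples (see, e.g., [12]). The sampler will satisfy $S(0)=0$, so that $\varepsilon=S^2/2$.

*The iterates.* Suppose that $u>0$, $S(u)=u$ and $S'(u)=\mu>0$. Then $d(u)=-\kappa u$ and $q(u)=\kappa\mu u^2$, where $\kappa=\mu$ for the first choice of $\boldsymbol B$ and $\kappa=1/\mu$ for the second. If $S$ also fixes the trial point $(1-\delta\kappa)u$, then (6) becomes

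$$m_\delta(u)=\delta\kappa u^2\left(1-\eta\mu-\tfrac12\delta\kappa\right).$$

Thus $\delta$ is accepted exactly when $\delta\kappa\le2(1-\eta\mu)$.

For $\ell\ge0$, let $\mu_\ell=(1-2^{-\ell-3})/\eta$, and let $\kappa_\ell$ be the corresponding value of $\kappa$. Let $\gamma_\ell$ be the first of $1,\rho,\rho^2,\dots$ with $\gamma_\ell\kappa_\ell\le2^{-\ell-2}$. Define

$$u_0=1,\qquad u_{\ell+1}=(1-\gamma_\ell\kappa_\ell)u_\ell.$$

This sequence decreases strictly to a limit $\bar u\ge1-\sum_{\ell\ge0}2^{-\ell-2}=1/2$.

Let $\mathcal T$ consist of $u_0$ and all the trial points $(1-\delta\kappa_\ell)u_\ell$, with $\ell\ge0$ and $\delta\in\{1,\rho,\dots,\gamma_\ell\}$. If $S$ fixes every point of $\mathcal T$ and $S'(u_\ell)=\mu_\ell$ for all $\ell$, then induction gives $\theta^\ell=u_\ell$. It remains to construct such an $S$.

*The sampler.* Stage $k$ contributes finitely many points to $\mathcal T$, none larger than $u_{k+1}$. Only finitely many points of $\mathcal T$ therefore exceed $u_{\ell+1}$, and so $u_\ell$ is isolated in $\mathcal T$. Choose $w_\ell>0$ smaller than both $(u_\ell-\bar u)^2$ and half the distance from $u_\ell$ to the rest of $\mathcal T$. The intervals $I_\ell=[u_\ell-w_\ell,u_\ell+w_\ell]$ are disjoint and accumulate only at $\bar u$. Since $u_\ell-\bar u\le1/2$,

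$$x-\bar u>\tfrac12(u_\ell-\bar u),\qquad x\in I_\ell. \tag{10}$$

Take a continuously differentiable $\psi$ that vanishes outside $(-1,1)$ and satisfies $\psi(0)=0$, $\psi'(0)=1$ and $-\eta/2\le\psi'\le1$. For instance, let $\psi'$ be even, with a triangular peak of height $1$ over $[-\eta/4,\eta/4]$ and a triangular trough of depth $\eta/(4-\eta)$ over $[\eta/4,1]$. Note that $|\psi|\le1$. Define

$$S(x)=x+\sum_{\ell\ge0}(\mu_\ell-1)\,w_\ell\,\psi\!\left(\frac{x-u_\ell}{w_\ell}\right).$$

This function fixes $0$, $\bar u$ and every point of $\mathcal T$, and $S'(u_\ell)=\mu_\ell$.

Near any point other than $\bar u$, the sum has only finitely many nonzero terms, with disjoint supports. Hence $S$ is differentiable there, and the bounds $-1/8\le\mu_\ell-1\le1/\eta-1$ give $1/2\le S'\le2/\eta$.

Finally, for $x\in I_\ell$, (10) yields

$$|S(x)-x|\le\frac{w_\ell}{\eta}\le\frac{4(x-\bar u)^2}{\eta},$$

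while $S(x)=x$ outside these intervals. So $S$ is also differentiable at $\bar u$, with $S'(\bar u)=1$. ∎

## References

[1] M. Vetterli, P. Marziliano, and T. Blu, "Sampling signals with finite rate of innovation," *IEEE Trans. Signal Process.*, vol. 50, no. 6, 2002.

[2] T. G. Dvorkind, Y. C. Eldar, and E. Matusiak, "Nonlinear and nonideal sampling: Theory and methods," *IEEE Trans. Signal Process.*, vol. 56, no. 12, 2008.

[3] T. Michaeli and Y. C. Eldar, "Xampling at the rate of innovation," *IEEE Trans. Signal Process.*, vol. 60, no. 3, 2012. Numbering follows arXiv:1105.3326.

[4] J. Nocedal and S. J. Wright, *Numerical Optimization*. Springer, 1999.

[5] C. Liu, L. Zhu, and M. Belkin, "Loss landscapes and optimization in over-parameterized non-linear systems and neural networks," arXiv:2003.00307.

[6] N. Boumal, C. Criscitiello, and Q. Rebjock, "Smooth, globally Polyak–Łojasiewicz functions are nonlinear least-squares," arXiv:2604.07972.

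[7] R. Wang, K. Dvijotham, and I. R. Manchester, "Monotone, bi-Lipschitz, and Polyak-Łojasiewicz networks," in *Proc. ICML*, 2024, arXiv:2402.01344.

[8] L. Armijo, "Minimization of functions having Lipschitz continuous first partial derivatives," *Pacific J. Math.*, vol. 16, no. 1, pp. 1–3, 1966.

[9] D. P. Bertsekas, *Nonlinear Programming*, 2nd ed. Athena Scientific, 1999.

[10] T. T. Truong and T. H. Nguyen, "Backtracking gradient descent method for general $C^1$ functions, with applications to deep learning," arXiv:1808.05160.

[11] E. Polak, *Optimization: Algorithms and Consistent Approximations*. Springer, 1997.

[12] V. Patel and A. S. Berahas, "Gradient descent in the absence of global Lipschitz continuity of the gradients," arXiv:2210.02418.
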